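\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{condX}{Condition X}
\newtheorem*{condT}{Condition T}
\newcommand{\Ex}{\mathfrak{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\hG}{\hat{\Gamma}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\TV}{\mathrm{TV}}

\title{A short proof of white noise equivalence\\ for functional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meister (2011) showed that functional linear regression with known design distribution is asymptotically equivalent, in Le Cam's sense, to an inverse problem in Gaussian white noise. We give a short, self-contained proof. A single invertible finite-rank perturbation of the identity exchanges the true covariance operator for the empirical one, so that neither sample splitting nor risk bounds for pilot estimators are needed. The proof gives an explicit bound on the Le Cam distance and uses only a fourth moment of the design. With one further estimate, it also shows that any positive smoothness of the slope function suffices, which answers a question left open in that paper.
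\end{abstract}

\section{Introduction}\label{S1}

Functional linear regression (FLR) relates a scalar response to a random curve. The data are $\bX=(X_1,\ldots,X_n)$ and $\bY=(Y_1,\ldots,Y_n)^T$, where
\begin{equation}\label{flr}
Y_i=\langle X_i,\theta\rangle+\varepsilon_i,\qquad i=1,\ldots,n.
\end{equation}
The curves $X_i$ are i.i.d.\ in $C([0,1])$, and the errors $\varepsilon_i$ are i.i.d.\ $N(0,\sigma^2)$ and independent of the curves. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $H=L_2([0,1])$. The unknown is the slope $\theta\in\Theta\subseteq H$, while $\sigma>0$ and the law of $X_1$ are given. How well $\theta$ can be estimated depends on the covariance operator $\Gamma f=E\langle X_1,f\rangle X_1$; see \cite{CH,HH} for convergence rates.

Asymptotic equivalence allows risk bounds for all bounded losses to be moved from one model to another \cite{LY}. White noise counterparts were found for nonparametric regression by Brown and Low \cite{BL} and for density estimation by Nussbaum \cite{N}. Random designs are treated in \cite{BCLZ,R,K}. For FLR, Meister \cite[Theorem 4.1]{M} proved asymptotic equivalence to the observation of
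\begin{equation}\label{wn}
dY(t)=[\Gamma^{1/2}\theta](t)\,dt+n^{-1/2}\sigma\,dW(t),\qquad t\in[0,1],\quad Y(0)=0,
\end{equation}
where $W$ is a standard Wiener process. In his theorem the eigenvalues of $\Gamma$ are of order $j^{-\alpha}$, and $\theta$ has smoothness $\beta>(\alpha+1)/2$ in the eigenbasis.

Meister's proof, the only one we know of, passes through eleven experiments. It first identifies FLR with a version of \eqref{wn} that contains the empirical covariance operator $\hG$. To remove $\hG$, it splits the sample, corrects the drift of each half by a pilot estimator computed from the other half, bounds the risks of these estimators, and merges the halves again. The same scheme has recently been applied to additive regression by Jirak, Meister and Rohde \cite{JMR}.

The aim of this note is a simpler proof. We keep the first reduction, for which we give a short derivation. We then compute the drift correction from the \emph{same} observation that it corrects, as a linear function of its first $K$ coordinates. The corrected observation is still Gaussian given the design, and the correction can be undone. Both directions of the equivalence therefore follow from one comparison of two finite-dimensional normal laws. The only moment calculation is the variance of a sample mean.

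Two ingredients have close precedents. Rei\ss{} \cite[Section 4]{R}, building on \cite{BCLZ}, also avoids sample splitting by accepting a small covariance error at low frequencies and a small mean error at high frequencies. His construction uses empirical Gram--Schmidt orthonormalization and special properties of the Fourier basis; see \cite{K} for its analogue on spheres. Our bound on $\hG^{1/2}-\Gamma^{1/2}$ is an elementary case of the classical perturbation argument for square roots \cite{vHA}, and the version with the identity in place of $\Gamma$ is used in \cite[Section 4.1]{JMR}.

Section~\ref{S2} collects standard facts. Section~\ref{S3} contains the exact reduction and the square root bound, and Section~\ref{S4} completes the proof. Section~\ref{S5}, which is not needed for Meister's theorem, determines the smoothness that is really required. Section~\ref{S6} closes with some remarks.

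\section{Asymptotic equivalence}\label{S2}

Put $\|P-P'\|_{\TV}=\sup_A|P(A)-P'(A)|$. The Le Cam distance of two experiments $\Ex=(P_\theta)_{\theta\in\Theta}$ and $\Ex'=(P'_\theta)_{\theta\in\Theta}$ is
\[
\Delta(\Ex,\Ex')=\max\Bigl\{\inf_M\sup_{\theta}\|MP_\theta-P'_\theta\|_{\TV},\ \inf_M\sup_{\theta}\|MP'_\theta-P_\theta\|_{\TV}\Bigr\},
\]
where $M$ ranges over Markov kernels. Admitting general transitions, as in \cite{M}, can only decrease $\Delta$. Experiments are equivalent if $\Delta=0$, and two sequences are asymptotically equivalent if $\Delta\to0$. Besides the triangle inequality for $\Delta$, we use three standard facts.

\begin{itemize}
\item[(i)] Let $T$ be a bijection between the sample spaces that is measurable in both directions and free of $\theta$. Using $T$ and $T^{-1}$ as kernels gives $\Delta(\Ex,\Ex')\le\sup_\theta\|P_\theta\circ T^{-1}-P'_\theta\|_{\TV}$.

\item[(ii)] If the conditional laws of $A$ and $A'$ given $\bX$ are within $\delta(\bX)$ in total variation, then the laws of $(\bX,A)$ and $(\bX,A')$ are within $E\delta(\bX)$.

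\item[(iii)] Let $\eta$ be standard normal in a finite-dimensional Euclidean space $F$. If $a\in F$ and $B:F\to F$ is linear with Hilbert--Schmidt norm $\|B\|_{\HS}\le1/2$, then
\begin{equation}\label{gauss}
\bigl\|\mathcal L\bigl(a+\sigma(I+B)\eta\bigr)-\mathcal L(\sigma\eta)\bigr\|_{\TV}\le\frac{\|a\|}{2\sigma}+3\|B\|_{\HS}.
\end{equation}
Indeed, the eigenvalues $\tau_m$ of $\Sigma=(I+B)(I+B)^*$ are at least $1/4$, and $\|\Sigma-I\|_{\HS}\le3\|B\|_{\HS}$. Since $\tau-1-\log\tau\le(\tau-1)^2/\tau$, the Kullback--Leibler divergence of the first law from the second is
\[
\mathrm{KL}=\frac{\|a\|^2}{2\sigma^2}+\frac12\sum_m(\tau_m-1-\log\tau_m)\le\frac{\|a\|^2}{2\sigma^2}+2\|\Sigma-I\|_{\HS}^2.
\]
Pinsker's inequality $\|\cdot\|_{\TV}\le(\mathrm{KL}/2)^{1/2}$ \cite[Lemma 2.5]{T} now gives \eqref{gauss}.
\end{itemize}

From here on, $\Ex_{1,n}$ is the FLR experiment \eqref{flr} and $\Ex_{4,n}$ is the white noise experiment \eqref{wn}. Two experiments will be placed between them.

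\section{Empirical covariance operator}\label{S3}

Assume that $\kappa=(E\|X_1\|^4)^{1/2}$ is finite and that $\Gamma$ is injective. Then $H$ has an orthonormal basis $(\varphi_j)$ with $\Gamma\varphi_j=\lambda_j\varphi_j$ and $\lambda_1\ge\lambda_2\ge\cdots>0$. We identify $f\in H$ with its coefficients $f_j=\langle f,\varphi_j\rangle$, so that $H\subset\R^{\N}$. Define $\hG f=n^{-1}\sum_{i=1}^n\langle X_i,f\rangle X_i$. With a sequence $\xi$ of i.i.d.\ $N(0,1)$ variables independent of $\bX$, put
\begin{equation}\label{ZU}
Z=\sqrt n\,\hG^{1/2}\theta+\sigma\xi,\qquad U=\sqrt n\,\Gamma^{1/2}\theta+\sigma\xi .
\end{equation}
In $\Ex_{2,n}$ one observes $(\bX,Z)$, and in $\Ex_{3,n}$ one observes $(\bX,U)$. We show that these are the two original experiments in another form.

The sequence $(\sqrt n\int\varphi_j\,dY)_{j\ge1}$ has the law of $U$. It determines the continuous path $Y$, because $Y(t)=\sum_j\int_0^t\varphi_j(s)\,ds\int\varphi_j\,dY$ almost surely for each $t$. The design $\bX$ is independent of $U$ and has a known law, so it can be discarded or simulated. Hence $\Ex_{3,n}$ and $\Ex_{4,n}$ are equivalent.

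Next, condition on $\bX$ and define $Q:H\to\R^n$ by $Qf=(\langle X_i,f\rangle)_{i\le n}$. Then $\bY=Q\theta+\beps$ and $Q^*Q=n\hG$. The partial isometry in the polar decomposition of $Q$ is $V=(QQ^*)^{-1/2}Q$, with the inverse taken on the range of the matrix $QQ^*$. It is a measurable function of $\bX$, both $V^*V$ and $VV^*$ are orthogonal projections, and
\[
V^*Q=\sqrt n\,\hG^{1/2},\qquad V\sqrt n\,\hG^{1/2}=Q.
\]
For a sequence $z$ put $Vz=\sum_jz_jV\varphi_j$, or $0$ if the series diverges. As $\sum_j\|V\varphi_j\|^2\le n$, it converges almost surely for $z=\xi$ and $z=Z$. With fresh independent copies $\xi'$ and $\beps'$ of $\xi$ and $\beps$, form
\begin{equation}\label{kernels}
V^*\bY+\sigma(I-V^*V)\xi'\qquad\text{and}\qquad VZ+(I-VV^*)\beps'.
\end{equation}
Given $\bX$, these are Gaussian with means $\sqrt n\,\hG^{1/2}\theta$ and $Q\theta$, and both have covariance $\sigma^2I$. So they have the conditional laws of $Z$ and $\bY$, respectively. We have obtained the following lemma, whose first assertion is a form of \cite[Theorem 3.1]{M}.

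\begin{lemma}\label{L1}
$\Delta(\Ex_{1,n},\Ex_{2,n})=0$ and $\Delta(\Ex_{3,n},\Ex_{4,n})=0$.
\end{lemma}

The drifts in \eqref{ZU} differ through the operator $D=\hG^{1/2}-\Gamma^{1/2}$, which depends continuously on $\bX$. Since $D\varphi_j=(\hG^{1/2}-\lambda_j^{1/2})\varphi_j$, we have
\begin{equation}\label{syl}
(\hG^{1/2}+\lambda_j^{1/2})D\varphi_j=(\hG-\Gamma)\varphi_j .
\end{equation}
As $\hG^{1/2}$ is positive semidefinite, it follows that $\lambda_j^{1/2}\|D\varphi_j\|\le\|(\hG-\Gamma)\varphi_j\|$. For fixed $g\in H$, the vector $(\hG-\Gamma)g$ is the centered average of the i.i.d.\ vectors $\langle X_i,g\rangle X_i$, so
\begin{equation}\label{var}
nE\|(\hG-\Gamma)g\|^2\le E\|X_1\|^2\langle X_1,g\rangle^2 .
\end{equation}
Taking $g=\varphi_j$ and summing over $j$ proves the one estimate that we need.

\begin{lemma}\label{L2}
The random variable $R=\bigl(\sum_j\lambda_j\|D\varphi_j\|^2\bigr)^{1/2}$ satisfies $ER^2\le\kappa^2/n$.
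\end{lemma}

\section{Asymptotic approximation}\label{S4}

It remains to compare $(\bX,U)$ with $(\bX,Z)$. Fix an integer $K\ge1$, write $\theta_{>K}=\sum_{j>K}\theta_j\varphi_j$, and define the finite-rank map $B:\R^{\N}\to H$ by
\[
Bu=\sum_{j\le K}\lambda_j^{-1/2}u_j\,D\varphi_j .
\]
It depends on $\bX$ but not on $\theta$. It is chosen so that $B\Gamma^{1/2}\theta=D(\theta-\theta_{>K})$, and therefore
\begin{equation}\label{key}
(I+B)U=\sqrt n\,\hG^{1/2}\theta+a+\sigma(I+B)\xi,\qquad\text{where } a=-\sqrt n\,D\theta_{>K}.
\end{equation}
Let $\|B\|_{\HS}$ be the Hilbert--Schmidt norm of $B$ on $H$. If $\|B\|_{\HS}\le1/2$, then $I+B$ is a bijection of $\R^{\N}$ with inverse $u\mapsto u+\sum_{m\ge1}(-B)^mu$, the series converging in $H$. Put $T=I+B$ in this case and $T=I$ otherwise. Then $(\bX,u)\mapsto(\bX,Tu)$ is a bijection as in (i).

We claim that, conditionally on $\bX$,
\begin{equation}\label{cond}
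\|\mathcal L(TU\mid\bX)-\mathcal L(Z\mid\bX)\|_{\TV}\le\frac{\|a\|}{2\sigma}+3\|B\|_{\HS}.
\end{equation}
If $\|B\|_{\HS}>1/2$, the right side exceeds one. Otherwise, by \eqref{ZU} and \eqref{key}, we have to compare $a+\sigma(I+B)\xi$ with $\sigma\xi$. Let $F\subset H$ be the span of $a$ and of the vectors $\varphi_j$ and $D\varphi_j$ with $j\le K$. Split the white noise as $\xi=\eta+\zeta$, where $\eta$ is its component in $F$. Then $\eta$ is standard normal in $F$, and $\zeta$ is independent of $\eta$. The first $K$ coordinates of $\zeta$ vanish, so $B\zeta=0$. The two vectors to be compared thus arise from $a+\sigma(I+B)\eta$ and $\sigma\eta$ by adding the same independent term $\sigma\zeta$, and \eqref{cond} follows from \eqref{gauss}.

Now Lemma~\ref{L1}, facts (i) and (ii), and \eqref{cond} give
\begin{equation}\label{master}
\Delta(\Ex_{1,n},\Ex_{4,n})\le3E\|B\|_{\HS}+\frac{\sqrt n}{2\sigma}\sup_{\theta\in\Theta}E\|D\theta_{>K}\| .
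\end{equation}
Both terms are controlled by $R$. By the monotonicity of $(\lambda_j)$ and by the Cauchy--Schwarz inequality, respectively,
\[
\|B\|_{\HS}^2=\sum_{j\le K}\frac{\|D\varphi_j\|^2}{\lambda_j}\le\frac{R^2}{\lambda_K^2},
\qquad
\|D\theta_{>K}\|\le\sum_{j>K}|\theta_j|\,\|D\varphi_j\|\le R\Bigl(\sum_{j>K}\frac{\theta_j^2}{\lambda_j}\Bigr)^{1/2}.
\]
Lemma~\ref{L2} therefore yields, for all $n$ and $K$,
\begin{equation}\label{bound}
\Delta(\Ex_{1,n},\Ex_{4,n})\le\frac{3\kappa}{\lambda_K\sqrt n}+\frac{\kappa}{2\sigma}\sup_{\theta\in\Theta}\Bigl(\sum_{j>K}\frac{\theta_j^2}{\lambda_j}\Bigr)^{1/2}.
\end{equation}

Only at this point do we need the hypotheses of \cite{M}, which are as follows.

\begin{condX}
The curve $X_1$ is centered, and each finite-dimensional subspace of $H$ contains it with probability zero. There are positive constants $C_0,C_1,C_2,c_\lambda,C_\lambda$ and some $\alpha\ge2$ such that $P[\|X_1\|\ge x]\le C_0\exp(-C_1x^{C_2})$ for $x>0$, and $c_\lambda j^{-\alpha}\le\lambda_j\le C_\lambda j^{-\alpha}$ for $j\ge1$.
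\end{condX}

\begin{condT}
For some $\beta>(\alpha+1)/2$ and $0<C_\Theta<\infty$, the set $\Theta$ is contained in
\[
\Theta_\beta=\Bigl\{\theta\in H:\sum_j(1+j^{2\beta})\theta_j^2\le C_\Theta\Bigr\}.
\]
\end{condT}

Condition X implies that $\kappa<\infty$ and that $\Gamma$ is injective. If $\beta>\alpha/2$ and $\theta\in\Theta_\beta$, then $\sum_{j>K}\theta_j^2/\lambda_j\le c_\lambda^{-1}C_\Theta K^{\alpha-2\beta}$. So the right side of \eqref{bound} is $O(K^\alpha n^{-1/2}+K^{\alpha/2-\beta})$. The choice $K=\lceil n^{1/(2\beta+\alpha)}\rceil$ completes the proof of Meister's theorem, in the following stronger form.

\begin{theorem}\label{T1}
Suppose that Conditions X and T hold. Then the FLR experiment \eqref{flr} and the white noise experiment \eqref{wn} are asymptotically equivalent, and
\[
\Delta(\Ex_{1,n},\Ex_{4,n})=O\bigl(n^{-(2\beta-\alpha)/(4\beta+2\alpha)}\bigr).
\]
The conclusion remains true if one assumes only that $E\|X_1\|^4<\infty$, that $\lambda_j\ge c_\lambda j^{-\alpha}$ for all $j$, and that $\Theta\subseteq\Theta_\beta$ with $\beta>\alpha/2$.
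\end{theorem}

\section{Sharp smoothness condition}\label{S5}

Section 6 of \cite{M} asks whether the equivalence persists for some $\beta\le(\alpha+1)/2$. Theorem~\ref{T1} shows that it does. We now find the exact range by estimating the last term in \eqref{master} more carefully. Assume Condition X, let $\beta>0$ and $\Theta\subseteq\Theta_\beta$, and put $r=\min\{1,\beta/\alpha\}$. Constants $C$ do not depend on $n$, $K$, $t$, or the vectors involved.

Let $h=\Gamma^{r/2}v$, where $v$ has finitely many nonzero coordinates, and put $h_t=\exp(-t\Gamma^{1/2})h$. Solving \eqref{syl} by means of $(\hG^{1/2}+\mu)^{-1}=\int_0^\infty e^{-t\mu}\exp(-t\hG^{1/2})\,dt$, $\mu>0$, gives
\[
Dh=\int_0^\infty\exp(-t\hG^{1/2})(\hG-\Gamma)h_t\,dt,
\qquad\text{so that}\qquad
\|Dh\|\le\int_0^\infty\|(\hG-\Gamma)h_t\|\,dt .
\]
This is the classical integral solution of Sylvester's equation \cite[Theorem VII.2.3]{B}. All moments of $\|X_1\|$ are finite, so \eqref{var} and H\"older's inequality imply
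\[
nE\|(\hG-\Gamma)g\|^2\le\|g\|^rE\|X_1\|^{2+r}|\langle X_1,g\rangle|^{2-r}
\le\bigl(E\|X_1\|^{2+4/r}\bigr)^{r/2}\|g\|^r\|\Gamma^{1/2}g\|^{2-r}.
\]
For $p\in\{r,1+r\}$ and $0\le s\le\lambda_1^{1/2}$ we have $s^pe^{-ts}\le C(1+t)^{-p}$. Hence $\|h_t\|\le C(1+t)^{-r}\|v\|$ and $\|\Gamma^{1/2}h_t\|\le C(1+t)^{-1-r}\|v\|$. Taking $g=h_t$, we obtain
\[
\sqrt n\,E\|(\hG-\Gamma)h_t\|\le C(1+t)^{-1-r/2}\|v\| .
\]
Integration over $t$ gives $\sqrt n\,E\|D\Gamma^{r/2}v\|\le C\|v\|$, and Fatou's lemma extends this to all $v\in H$. Since $\alpha r\le\beta$, we can write $\theta_{>K}=\Gamma^{r/2}v$ with $\|v\|^2=\sum_{j>K}\lambda_j^{-r}\theta_j^2\le CK^{-\beta}$. Thus \eqref{master} becomes
\[
\Delta(\Ex_{1,n},\Ex_{4,n})\le C\bigl(K^\alpha n^{-1/2}+K^{-\beta/2}\bigr),
\]
which tends to zero for $K=\lceil n^{1/(2\alpha+\beta)}\rceil$.

For $\beta=0$ the equivalence can fail. As is usual for such results (compare \cite{BZ}), we exhibit a decision problem that separates the experiments. Fix $\alpha\ge2$, let $(\varphi_j)$ be the trigonometric basis, and take
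\[
X_1=S\varphi_J+\sum_{j\ge1}2^{-j}G_j\varphi_j .
\]
Here $S$ is a fair random sign, $P[J=j]=p_j$ is proportional to $j^{-\alpha}$, the $G_j$ are uniform on $[-1,1]$, and all these variables are independent. The curve is continuous and centered, $\|X_1\|\le2$, and $\Gamma\varphi_j=(p_j+4^{-j}/3)\varphi_j$. For every $g\ne0$ the variable $\langle X_1,g\rangle$ has a density, so finite-dimensional subspaces have probability zero. Condition X therefore holds.

Choose $k=k_n$ with $np_k\to1$; then $n4^{-k}\to0$. Consider the parameters $0$ and $b\varphi_k$ in $\Theta_0$, where $b=(C_\Theta/2)^{1/2}$. Two Gaussian laws with covariance $\sigma^2I$ whose means are $b\sqrt x$ apart have total variation distance
\[
\psi(x)=2\Phi\bigl(b\sqrt x/(2\sigma)\bigr)-1,
\]
where $\Phi$ is the standard normal distribution function. In $\Ex_{4,n}$, the distance between the two laws is $\psi(n\lambda_k)\to\psi(1)$. In $\Ex_{1,n}$, it is at most $E\psi(A_n)$ by (ii), where $A_n=\sum_i\langle X_i,\varphi_k\rangle^2$.

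Let $N_n$ count the curves with $J=k$. Then $|A_n^{1/2}-N_n^{1/2}|\le\sqrt n\,2^{-k}\to0$, and $N_n$ converges in law to a Poisson variable $N$ with mean one. Since $\psi$ is bounded, continuous and strictly concave, $E\psi(A_n)\to E\psi(N)<\psi(1)$. Kernels and transitions contract total variation, so the distances in the two experiments differ by at most $2\Delta(\Ex_{1,n},\Ex_{4,n})$. We have proved the following.

\begin{theorem}\label{T2}
Under Condition X, the experiments \eqref{flr} and \eqref{wn} are asymptotically equivalent over $\Theta_\beta$ for every $\beta>0$. For each $\alpha\ge2$ there is a design satisfying Condition X for which they are not asymptotically equivalent over $\Theta_0$.
\end{theorem}

\section{Discussion and conclusions}\label{S6}

The proof of Theorem~\ref{T1} consists of a polar decomposition, the identity \eqref{syl}, and the linear map in \eqref{key}. The term $BU$ can be read as the drift correction of \cite{M}, evaluated at the spectral cut-off estimator computed from $U$ itself. Reusing the data in this way changes the noise from $\xi$ to $(I+B)\xi$, at a cost of $3\|B\|_{\HS}$. The gain in the smoothness condition comes from the square root bound. Where \cite{M} uses $|\sqrt x-\sqrt y|\le|x-y|^{1/2}$, the identity \eqref{syl} corresponds to $|\sqrt x-\sqrt y|\le|x-y|/\sqrt y$, which retains the rate $n^{-1/2}$.

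Meister also requires that the data transformations be free of $\sigma$. This holds for $V$, $V^*$, $T$ and $T^{-1}$. The value of $\sigma$ is used only to generate the uninformative noise in \eqref{kernels}, that is, to reverse a reduction by sufficiency, and such reductions occur in \cite{M} as well. Under Condition X the curves are almost surely linearly independent, so $VV^*=I$ and the passage from white noise to FLR does not use $\sigma$ at all. Nor is it necessary to know $\beta$ or $C_\Theta$, since any $K\to\infty$ with $\lambda_K\sqrt n\to\infty$ gives the equivalence.

As in \cite{M}, the design distribution has to be known. We have not revisited the separate result in Section 5 of that paper on sharp minimax estimation under an unknown design distribution, and we do not know whether the rate in Theorem~\ref{T1} is optimal.

\end{document}
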